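\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\lO}{\widetilde{\mathcal O}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cost}{cost}

\title{Near-Linear Exact and Additive Algorithms for\\ Separating Two Points with Objects in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \defn{point-separation} problem we are given points $s,t$ and $n$ objects in the plane, and we must choose as few objects as possible so that every path from $s$ to $t$ meets one of them. The known exact algorithms take at least quadratic time, even for unit disks. Lynch and Spalding-Jamieson gave Monte Carlo algorithms that use $\OPT+1$ objects and take $\lO(n^{3/2})$ time for disks and rectilinear polylines, and $\lO(n^{11/6})$ time for line segments and polylines.

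We solve the problem \emph{exactly} for disks in $\lO(n)$ expected time. We solve it exactly in $\lO(n)$ deterministic time for unit disks, axis-aligned squares, and axis-aligned segments in general position. We obtain $\OPT+1$ deterministically in $\lO(n)$ time for constant-complexity rectilinear polylines, and in $\OO(n^{4/3+\varepsilon})$ time for line segments and constant-complexity polylines. Finally, if collinear axis-aligned segments may touch, we show that the exact problem is as hard as directed $k$-cycle detection.

The algorithms look for a cycle of objects with a small ratio of length to winding number. The minimum ratio is less than $2$ below $\OPT$ for all connected objects, and less than $1$ below $\OPT$ for disks.
\end{abstract}

\section{Introduction}

A set of objects \defn{separates} two points $s$ and $t$ if its union meets every path from $s$ to $t$. Given a set $\cC$ of $n$ objects, the (unweighted) \defn{point-separation problem} asks for a smallest separating subset. We write $\OPT$ for its size. When the objects are disks, this is the task of switching on as few sensors as possible while still detecting anyone who travels from $s$ to $t$.

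Gibson, Kanade and Varadarajan~\cite{GKV} gave an approximation algorithm for disks. Cabello and Giannopoulos~\cite{CG} gave a cubic exact algorithm for general objects, and Cabello and Milinkovi\'c~\cite{CM} gave a near-quadratic one for unit disks. The fastest exact algorithms that we know of are due to Spalding-Jamieson and Naredla~\cite{SN}, who compute all-pairs shortest paths in a two-sheeted cover of the intersection graph. They asked whether disks, unit disks or axis-aligned segments admit a truly subquadratic algorithm, or else a non-trivial fine-grained lower bound.

The work closest to ours is that of Lynch and Spalding-Jamieson~\cite{LS}. They find $\OPT+1$ objects, with high probability, for the cost of $\lO(\sqrt n)$ single-source shortest-path computations. They also show that for line segments and for two-segment rectilinear polylines, an exact $\OO(n^{2-\varepsilon})$-time algorithm would contradict the \defn{$k$-cycle hypothesis}. This hypothesis says that there is no $\varepsilon>0$ such that, for every fixed $k$, a $k$-cycle in a directed graph with $m$ edges can be detected in $\OO(m^{2-\varepsilon})$ time.

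\subsection{Our Results}

Table~\ref{tab} lists our algorithms, and the theorems are stated in Section~\ref{sec:main}. We work in the real RAM model. The notation $\lO$ hides polylogarithmic factors, and $\varepsilon>0$ is an arbitrarily small constant. Polylines have a constant number of segments and may include regions that they enclose. Axis-aligned segments are in \defn{general position} if no two parallel ones meet.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Object Type} & \textbf{This Paper} & $\OPT+1$, Monte Carlo~\cite{LS} & Exact~\cite{SN}\\
\hline
\multicolumn{4}{|c|}{\textbf{Guarantee: exact}}\\
\hline
Disk & $\lO(n)$ expected & $\lO(n^{3/2})$ & $\lO(n^2)$\\
Unit disk & $\lO(n)$ & $\lO(n^{3/2})$ & $\lO(n^2)$\\
Axis-aligned square & $\lO(n)$ & $\lO(n^{3/2})$ & $\lO(n^2)$\\
Axis-aligned segment, general position & $\lO(n)$ & $\lO(n^{3/2})$ & $\lO(n^2)$\\
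\hline
\multicolumn{4}{|c|}{\textbf{Guarantee: $\OPT+1$}}\\
\hline
Rectilinear segment or polyline & $\lO(n)$ & $\lO(n^{3/2})$ & $\lO(n^2)$\\
Line segment or polyline & $\OO(n^{4/3+\varepsilon})$ & $\lO(n^{11/6})$ & $\lO(n^{7/3})$\\
\hline
\end{tabular}
\caption{Running times for point-separation. Our algorithm for general disks is Las Vegas, because of one data structure. Our other algorithms are deterministic.}
\label{tab}
\end{table}

\paragraph*{Lower bounds}
In Appendix~\ref{app:lb} we reduce $k$-cycle detection to exact point-separation among $\OO(m\log m)$ axis-aligned segments, where collinear segments may touch. So under the $k$-cycle hypothesis, the $+1$ cannot be removed from either of the last two rows in truly subquadratic time, even for segments. Together with the upper bounds, this answers the question of~\cite{SN} for all three classes. The reduction itself is unconditional. We know of no refutation of the $k$-cycle hypothesis, although other fine-grained hypotheses have recently been refuted~\cite{Fischer}.

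\paragraph*{Upper bounds}
The algorithms have four components.
\begin{itemize}
\item In Section~\ref{sec:red} we relax the problem. A cycle of $\ell$ objects that winds $w$ times is charged only $\ell/w$.
\item In Section~\ref{sec:round} we round such a cycle to a solution of size at most $2+(\ell-2)/w$. For disks we show that $\OPT\le 1+(\ell-1)/w$. It is therefore enough to find any cycle with $\ell/w\le\OPT$.
\item In Section~\ref{sec:cluster} we cover the intersection graph by barely overlapping clusters of small radius, without listing its edges.
\item In Section~\ref{sec:scale} we find the cycle by scaling. In each cluster, one breadth-first search either improves a lower bound or exposes a cycle of small ratio.
\end{itemize}

Several ingredients come from earlier work. Separation by cycles in the intersection graph is from~\cite{CG,SN}, and biclique covers were applied to the problem in~\cite{SN,LS}. Subtracting a multiple of the crossing number from edge lengths is a standard device for planar maximum flow; see~\cite{Erickson}. Our rounding for disks is analogous to the round-up property of circular covering problems~\cite{BOR}. Its proof uses the known fact that crossing edges of a disk graph force a triangle; see~\cite{girth}. Scaling with low-diameter decompositions is the approach of Bernstein, Nanongkai and Wulff-Nilsen~\cite{BNW} to negative-weight shortest paths. Our clusters adapt the deterministic overlapping decompositions of Li~\cite{Li} and of Haeupler, Jiang and Saranurak~\cite{HJS}. Those algorithms need an explicit graph, and disk graphs can be dense, so we give a complete algorithm for our setting.

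Our $\lO(n)$ bounds are optimal up to logarithmic factors, which we have not tried to reduce. For segments of arbitrary slope, our time is that of constructing a biclique cover, up to logarithmic factors. We do not know whether $\OPT+1$ can be reached in near-linear time in that case.

\section{Reduction to Cycles of Small Ratio}\label{sec:red}

\paragraph*{A simplifying assumption}
Objects are compact and path-connected. As in~\cite{SN,LS}, we assume that no object contains $s$ or $t$, or separates them alone. For our object types this is checked in linear time, and if it fails then $\OPT=1$.

We also discard the filled regions of polylines. These regions contain neither $s$ nor $t$, so a path from $s$ cannot enter one without meeting its polyline. Hence the separating subsets do not change.

\paragraph*{Lifts}
Identify the plane with $\mathbb C$, and let $f(z)=(z-s)/(z-t)$, which is injective. A \defn{lift} of a set $E$ avoiding $s$ and $t$ is a continuous function $\theta:E\to\mathbb C$ with $e^{2\pi\mathrm i\theta}=f$ on $E$. Two lifts of a connected set differ by an integer constant. We use Borsuk's separation criterion in the following form.

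\begin{fact}[see {\cite[Lemmas 61.2 and 62.2]{Munkres}}]\label{fact}
A compact set $E$ avoiding $s$ and $t$ fails to separate them if and only if $f|_E$ is null-homotopic in $\mathbb C\setminus\{0\}$, that is, if and only if $E$ has a lift.
\end{fact}

Thus every object $c$ has a lift, and we fix one, $\theta_c$.

\paragraph*{The winding graph}
The \defn{winding graph} $G$ is a directed multigraph on $\cC$. For an integer $j$, it has one arc $u\to v$ of \defn{winding} $j$ if some point $x\in u\cap v$ has $\theta_u(x)-\theta_v(x)=j$. We call $x$ a \defn{witness} of the arc. Each arc has a reverse arc of opposite winding. Loops have winding $0$ and play no role.

For a walk $P$, let $|P|$ be its number of arcs and $\omega(P)$ the sum of their windings. A \defn{cycle} is a closed walk with no repeated vertex; it may have length two. The \defn{ratio} of a cycle $Z$ with $\omega(Z)>0$ is $|Z|/\omega(Z)$. Reducing windings modulo $2$ gives the homology cover of~\cite{SN}, and the next lemma is the integer form of their characterization.

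\begin{lemma}\label{lem:char}
A set $F\subseteq\cC$ separates $s$ and $t$ if and only if $G[F]$ has a cycle of non-zero winding. Hence $\OPT$ is the minimum length of such a cycle in $G$.
\end{lemma}

\begin{proof}
Arcs are reversible. So all cycles of $G[F]$ have winding $0$ if and only if there are integers $z_c$ such that every arc $u\to v$ of $G[F]$ has winding $z_v-z_u$. This condition says that the functions $\theta_c+z_c$ agree wherever two are defined. If they do, they glue to a lift of $\bigcup F$, since there are finitely many objects and each is closed. Conversely, a lift of $\bigcup F$ restricts to some $\theta_c+z_c$ on each object $c$. Now apply Fact~\ref{fact}.
\end{proof}

\subsection{Block Representations, Notation and Time Complexity}

We never list the arcs of $G$. A \defn{block} $(A,B,j)$ consists of two \defn{sides} $A,B\subseteq\cC$, an integer $j$, and a rule that declares some pairs of $A\times B$ to be \defn{linked}. A \defn{block representation} of $G$ is a collection of blocks with the following properties.
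\begin{itemize}
\item Every linked pair $(u,v)$ of a block $(A,B,j)$ is an arc of winding $j$, and every non-loop arc arises in this way.
\item Every block has $|j|\le J$, for a constant $J\ge1$.
\item For each block, a subset of $B$ can be stored in a \defn{finder}. A finder supports insertions, deletions and queries in amortized polylogarithmic time. A query with $u\in A$ returns a stored element linked to $u$, or reports that there is none.
\end{itemize}
Let $\vol(v)$ be one more than the number of sides containing $v$, and let $\vol(X)=\sum_{v\in X}\vol(v)$. The \defn{size} of the representation is $M=\vol(\cC)\ge n$, and we assume $M\ge2$. Each vertex keeps a list of its sides, so the blocks can be restricted to a set $X$ in $\lO(\vol(X))$ time. In Sections~\ref{sec:round}--\ref{sec:scale}, $\lO$ hides powers of $\log M$.

We prove the following in Appendix~\ref{app:blocks}.

\begin{proposition}\label{prop:blocks}
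A block representation of the following size can be built within the same time bound:
\begin{itemize}
\item $\lO(n)$ for disks. The finders are deterministic for unit disks and Las Vegas for general disks.
\item $\lO(n)$ for rectilinear polylines, and $\OO(n^{4/3+\varepsilon})$ for polylines. The finders are deterministic.
\end{itemize}
\end{proposition}

\section{Rounding a Cycle}\label{sec:round}

In this section we show that a cycle that winds many times contains a short solution. We begin by observing that such a cycle must touch itself.

\begin{lemma}\label{lem:cross}
Let $Z=(u_0,\dots,u_{\ell-1})$ be a cycle with $|\omega(Z)|\ge2$, with indices taken modulo $\ell$. Let $x_i$ be a witness of its arc $u_i\to u_{i+1}$, and let $\gamma_i$ be any path in $u_i$ from $x_{i-1}$ to $x_i$. Then either two consecutive objects of $Z$ are joined by arcs of different windings, or $\gamma_i$ meets $\gamma_j$ for two distinct, non-consecutive indices $i,j$.
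\end{lemma}

\begin{proof}
Let $w=\omega(Z)$, and let $\sigma_i$ be the winding of the path $u_0,\dots,u_i$ along $Z$. By the definition of winding, the paths
\[\theta_{u_i}\circ\gamma_i+\sigma_i+aw\qquad(0\le i<\ell,\ a\in\mathbb Z)\]
join end to end. They form a two-way infinite curve $\Gamma$ in $\mathbb C$ that is invariant under translation by $w$.

Consider the narrowest closed horizontal strip containing $\Gamma$. Some compact subpath of $\Gamma$ joins the bottom of the strip to its top. The translate $\Gamma+1$ stays in the strip and runs from one end of it to the other. Hence $\Gamma$ meets $\Gamma+1$.

So there are points $y\in\gamma_i$ and $y'\in\gamma_j$ with
\[\theta_{u_i}(y)+\sigma_i\equiv\theta_{u_j}(y')+\sigma_j+1\pmod w.\]
Exponentiating gives $f(y)=f(y')$, so $y=y'$. Thus $y$ witnesses an arc $u_i\to u_j$ whose winding is congruent to $\sigma_j-\sigma_i+1$. Since $|w|\ge2$, we have $i\ne j$. If $i$ and $j$ are consecutive, then $Z$ or its reverse contains an arc $u_i\to u_j$ with winding congruent to $\sigma_j-\sigma_i$, and the two windings differ.
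\end{proof}

We will split cycles in two and keep the better half. For this we use a simple averaging fact. Suppose that $a_1,a_2\ge0$ and $w=w_1+w_2\ne0$. Since $|w|\le|w_1|+|w_2|$,
\begin{equation}\label{eq:avg}
\text{some $i\in\{1,2\}$ has $w_i\neq0$ and }\ \frac{a_i}{|w_i|}\le\frac{a_1+a_2}{|w|}.
\end{equation}

\begin{proposition}\label{prop:round}
Given a cycle $Z$ of winding $w\ge1$, we can find in $\lO(M)$ time a cycle of non-zero winding and length at most $2+(|Z|-2)/w$.
\end{proposition}

\begin{proof}
Define the \emph{score} of a cycle $Z'$ of non-zero winding as $(|Z'|-2)/|\omega(Z')|$. A \emph{chord} is an arc between two distinct, non-consecutive vertices of the current cycle $Z$.

A chord and its reverse split $Z$ into cycles $Z_1,Z_2$. Their windings sum to $\omega(Z)$, and
\[(|Z_1|-2)+(|Z_2|-2)=|Z|-2.\]
By~\eqref{eq:avg}, one of them has non-zero winding and no larger score. We replace $Z$ by that cycle, and repeat until there is no chord.

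If the final cycle has winding $\pm1$, then its length is $2$ plus its score, and we return it. Otherwise, by Lemma~\ref{lem:cross}, two consecutive objects form a cycle of length $2$ and non-zero winding. We find them by scanning the blocks of each consecutive pair, and return that cycle.

For the running time, store $Z$ in a balanced tree with sums of lengths and windings. For each block $(A,B,j)$, store the vertices of $Z$ that lie in $B$ in a finder. Go through all pairs of a block and a vertex $u\in A$. While $u$ is on $Z$, temporarily remove $u$ and its two neighbours on $Z$ from the finder, and query with $u$. If the query fails, move to the next pair. If it succeeds, it gives a chord; we split $Z$ and delete the discarded vertices from all finders.

Consecutive vertices stay consecutive for as long as both survive, so no new chord ever appears. Each successful query discards at least one vertex. Hence there are $\OO(M)$ operations in all.
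\end{proof}

For disks, a split costs one extra object instead of two.

\begin{proposition}\label{prop:disk}
Suppose that the objects are closed balls, of arbitrary radii, in some fixed norm. Then every cycle $Z$ with $\omega(Z)\ne0$ satisfies
\[\OPT\le1+\frac{|Z|-1}{|\omega(Z)|}.\]
\end{proposition}

\begin{proof}
We use induction on $|Z|$. If $|\omega(Z)|=1$, the claim follows from Lemma~\ref{lem:char}.

Otherwise, let $p_i$ be the centre of $u_i$, and apply Lemma~\ref{lem:cross} with $\gamma_i$ the polyline $x_{i-1}p_ix_i$. Two balls have a connected intersection, so they are not joined by arcs of different windings. Hence there are distinct non-consecutive indices $i,j$ and a point $y$ on two segments $p_ix$ and $p_jx'$, where $x\in\{x_{i-1},x_i\}$ and $x'\in\{x_{j-1},x_j\}$.

By symmetry, assume $\|y-x'\|\le\|y-x\|$. Then
\[\|p_i-x'\|\le\|p_i-y\|+\|y-x\|=\|p_i-x\|,\]
so $x'\in u_i$. Write $x'=x_m$ with $m\in\{j-1,j\}$. Neither $u_m$ nor $u_{m+1}$ equals $u_i$. The point $x_m$ witnesses arcs $u_m\to u_i$ and $u_i\to u_{m+1}$, and their windings sum to that of the arc $u_m\to u_{m+1}$ of $Z$.

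Replace that arc by these two. The resulting closed walk splits at $u_i$ into two cycles $Z_1,Z_2$, each of length at least $2$. Their windings sum to $\omega(Z)$, and
\[(|Z_1|-1)+(|Z_2|-1)=|Z|-1.\]
Both are shorter than $Z$, so~\eqref{eq:avg} and the induction hypothesis finish the proof.
\end{proof}

\section{Clusters of Small Radius}\label{sec:cluster}

It remains to find a cycle of ratio at most $\OPT$. For a number $L$ and a walk $P$, put
\[\cost_L(P)=|P|-L\,\omega(P).\]
A function $\varphi$ on $X\subseteq\cC$ is an \defn{$L$-potential} if every arc $e:u\to v$ of $G[X]$ has non-negative \defn{reduced cost}
\[r(e)=1-L\,\omega(e)+\varphi(u)-\varphi(v).\]
The reduced cost $r(P)$ of a walk is the sum over its arcs. For a closed walk it equals $\cost_L(P)$. So an $L$-potential certifies that no cycle of $G[X]$ has ratio below $L$.

Throughout this section, fix a set $X$, an $L$-potential $\varphi$ on $X$, and a number $\Delta>0$. An arc is \defn{light} if $r(e)\le\Delta$. Let $d(u,v)$ be the least reduced cost of a path of light arcs from $u$ to $v$ in $G[X]$. We first show how to grow a ball for $d$ while looking only slightly beyond it.

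\begin{lemma}\label{lem:search}
After $\lO(\vol(X))$ preprocessing time, the following operations are possible.
\begin{itemize}
\item A vertex $v$ can be deleted from $X$ in $\lO(\vol(v))$ time.
\item A \defn{forward search} from $o\in X$ runs in stages $0,1,2,\dots$ and produces sets $T_0\subseteq T_1\subseteq\cdots$. Writing $N_i=\{v:d(o,v)\le i\Delta\}$, we have $N_i\subseteq T_i\subseteq N_{i+1}$. By the end of stage $i$, it has made $\lO(i+\vol(T_i))$ steps, each taking amortized polylogarithmic time.
\item A \defn{backward search} does the same for $d(v,o)$.
\end{itemize}
A search can be stopped and undone at no additional asymptotic cost. A complete search gives a shortest-path tree in $\lO(\vol(X))$ time.
\end{lemma}

\begin{proof}
For each block $(A,B,j)$, build a balanced binary tree on $B\cap X$, sorted by $\varphi$. Each node $\nu$ gets a finder for the set $B_\nu$ of its leaves, and stores the initial value $m_\nu=\max_{B_\nu}\varphi$. A vertex $v$ lies in $\lO(\vol(v))$ finders, which gives the bounds for preprocessing and deletion.

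For $u\in A\cap X$, put $a=1-Lj+\varphi(u)$. The light arcs from $u$ in this block go to the linked vertices $v$ with $a-\Delta\le\varphi(v)\le a$. This range of $\varphi$-values is a disjoint union of $\OO(\log M)$ sets $B_\nu$. For each such $\nu$, we route the arcs through auxiliary nodes:
\[u\ \xrightarrow{\ a-m_\nu\ }\ (u,\nu)\ \xrightarrow{\ 0\ }\ [v,\nu]\ \xrightarrow{\ m_\nu-\varphi(v)\ }\ v.\]
The middle arc is present when $v\in B_\nu$ is linked to $u$. All weights are non-negative, and they sum to the reduced cost of $u\to v$.

Run Dijkstra's algorithm on this auxiliary graph, generating nodes only as they are reached. To scan $(u,\nu)$, query the finder of $\nu$ with $u$ until it fails, removing each vertex that it reports. Every arc into $[v,\nu]$ has weight $0$, so this node gets its final distance when it is first reached. The removal is therefore safe.

Stage $i$ ends when all nodes at distance at most $i\Delta$ have been scanned. Let $T_i$ consist of $o$ and all vertices reported so far. Then $N_i\subseteq T_i$. Every reported vertex is the head of a light arc from $N_i$, so $T_i\subseteq N_{i+1}$. Every node generated belongs to a vertex of $T_i$, and a vertex $v$ has $\lO(\vol(v))$ nodes. Each query either generates a new node or ends a scan. This gives the bound on steps. To undo the search, reinsert the removed vertices.

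Finally, the reverse of an arc $u\to v$ of winding $j$ has reduced cost $1+Lj-\varphi(u)+\varphi(v)$. So a backward search is a forward search with $(-L,-\varphi)$ in place of $(L,\varphi)$. It uses its own copy of the structures.
\end{proof}

We now set
\[\eta=\frac1{\lceil\log_2M\rceil^{2}},\qquad K=2\lceil\log_{1+\eta}M\rceil=\OO(\log^3M),\qquad D=4K\Delta.\]
A \defn{cluster} is a set $Y\subseteq X$ with a root $o$ and two spanning trees of $G[Y]$, one directed away from $o$ and one towards $o$. We require that, for every $v\in Y$, the tree paths $P_v$ from $o$ to $v$ and $Q_v$ from $v$ to $o$ satisfy
\[r(P_v)+r(Q_v)\le D.\]

\begin{proposition}\label{prop:cover}
In $\lO(\vol(X))$ time we can compute clusters of total volume at most $(1+\eta)^{\OO(\log M)}\vol(X)$, such that every cycle of $G[X]$ with reduced cost at most $\Delta$ lies within one of them.
\end{proposition}

\begin{proof}
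Call such cycles \emph{short}. All their arcs are light. The algorithm is recursive. Let $\mu$ be the volume of $X$ at the start of the current call. Build the structure of Lemma~\ref{lem:search}, and repeat the following while $X$ is non-empty.

Pick any $o\in X$. Run the forward and backward searches from $o$, alternating single steps, for stages $0,\dots,K$. Stop both as soon as one of them completes a stage $i+2$ with
\begin{equation}\label{eq:good}
\vol(T_{i+2})\le\min\{(1+\eta)\vol(T_i),\ 2\mu/3\}.
\end{equation}

\emph{Case 1: the searches are stopped.} Undo them, recurse on $T_{i+2}$, delete $T_i$ from $X$, and continue the loop.

A short cycle that meets $T_i\subseteq N_{i+1}$ lies in $N_{i+2}\subseteq T_{i+2}$. So every short cycle is either passed to the recursive call or stays in $X$. The two searches made $\lO(\vol(T_i))$ steps, which we charge to the deleted vertices.

\emph{Case 2: both searches finish stage $K$ without satisfying~\eqref{eq:good}.} Then each has $\vol(T_K)>2\mu/3$. Otherwise the volume would grow by a factor of more than $1+\eta$ every two stages, giving $\vol(T_K)>(1+\eta)^{K/2}\ge M$.

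Complete both searches, and put
\[R_i=\{v\in X:d(o,v)+d(v,o)\le i\Delta\}.\]
The set $R_{2K+2}$ contains the intersection of the two sets $T_K$, so its volume exceeds $\mu/3$. By the same growth argument, some $i$ with $2K+2\le i<2K+2+K/2$ has $\vol(R_{i+1})\le(1+\eta)\vol(R_i)$. Output $R_{i+1}$, recurse on $X\setminus R_i$, and end the call.

If $v\in R_{i+1}$, then every vertex on a shortest path from $o$ to $v$, or from $v$ to $o$, is also in $R_{i+1}$. Since $i+1\le4K$, the two shortest-path trees make $R_{i+1}$ a cluster. A short cycle that meets $R_i$ lies in $R_{i+1}$, and every other short cycle of the current $X$ lies in $X\setminus R_i$.

\emph{Volume and time.} Every recursive call has volume at most $2\mu/3$, so the depth is $\OO(\log M)$. In one call, the deleted sets $T_i$, together with $R_i$ and $X\setminus R_i$, partition the input. Each cluster or recursive input has at most $1+\eta$ times the volume of its part. So the total volume grows by a factor of at most $1+\eta$ per level. A call takes $\lO(\mu)$ time apart from its recursive calls, and $(1+\eta)^{\OO(\log M)}=\OO(1)$. The time bound follows.
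\end{proof}

\section{Scaling}\label{sec:scale}

In this section we show that, inside a cluster, only polylogarithmically many windings matter at each vertex. This allows us to raise $L$ with a single breadth-first search.

\begin{lemma}\label{lem:raise}
Let $L\ge0$, and let $Y$ be a cluster for an $L$-potential and the parameter $\Delta$. Put $L'=L+\Delta/4$ and $U=L+3\Delta/4$. In $\lO(\vol(Y))$ time we can find either an $L'$-potential on $Y$ or a cycle of ratio at most $U$.
\end{lemma}

\begin{proof}
For the second outcome it is enough to find a non-empty closed walk with $\cost_U\le0$. Such a walk decomposes into cycles, one of which has $\cost_U\le0$. That cycle has positive winding and ratio at most $U$.

Let $W=4D/\Delta=16K$. Let $Z_v$ be the closed walk $P_vQ_v$, so that $\cost_L(Z_v)\le D$.

\emph{Step 1: the tree walks.} Suppose that some $v$ has $\omega(Z_v)\le-W/3$. Then $|Z_v|\le\cost_L(Z_v)\le D$. The reverse of $Z_v$ has $\cost_U\le D-(3\Delta/4)(W/3)=0$, and we are done. So we may assume that, for all $v\in Y$,
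\begin{equation}\label{eq:Zv}
\omega(Z_v)>-W/3,\qquad\text{and hence}\qquad\cost_{L'}(Z_v)\le D+\frac\Delta4\cdot\frac W3=\frac{4D}3.
\end{equation}

\emph{Step 2: the search.} A \emph{state} is a pair $(v,i)$ with $v\in Y$, $i\in\mathbb Z$ and $|i-\omega(P_v)|\le W$. An arc $u\to v$ of winding $j$ leads from $(u,i)$ to $(v,i+j)$ whenever both are states. Let $g(v,i)$ be the least number of arcs on a path of states from $(o,0)$ to $(v,i)$.

We compute $g$ by breadth-first search, using deletions in the usual way for intersection graphs~\cite{CS}. For each block $(A,B,j)$ and each integer $i$, a finder holds the vertices $v\in B$ for which $(v,i)$ is an undiscovered state. Only non-empty finders are created. To scan $(u,i)$, we visit each block with $u\in A$ and extract all vertices linked to $u$ from its finder for $i+j$. This takes $\lO(W\vol(Y))=\lO(\vol(Y))$ time.

Define
\[\psi(v)=\min_i\big(g(v,i)-L'i\big).\]
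This is the least value of $\cost_{L'}$ over walks from $o$ to $v$ that stay within the states. Every prefix of $P_v$ is a tree path, so $P_v$ is such a walk. Hence $\psi(v)\le\cost_{L'}(P_v)$.

\emph{Step 3: the test.} We look for an arc $e:u\to v$ of $G[Y]$ with $\psi(u)+1-L'\omega(e)<\psi(v)$. In each block $(A,B,j)$, go through the vertices $u\in A\cap Y$ by decreasing $\psi(u)$. Keep the growing set $\{v\in B\cap Y:\psi(v)>\psi(u)+1-L'j\}$ in a finder, and query it with $u$. If no such arc is found, then $\psi$ is an $L'$-potential and we return it.

Otherwise, let $P$ be a walk attaining $\psi(u)$, followed by $e$. Then
\[\cost_{L'}(P)<\psi(v)\le\cost_{L'}(P_v).\]
The first inequality shows that $(v,\omega(P))$ is not a state, so $|\omega(P)-\omega(P_v)|>W$. The walks $P$ and $P_v$ have the same ends, so
\[0>\cost_{L'}(P)-\cost_{L'}(P_v)=r(P)-r(P_v)-\tfrac\Delta4\big(\omega(P)-\omega(P_v)\big).\]
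We have $r(P)-r(P_v)\ge-D=-\Delta W/4$, which rules out $\omega(P)-\omega(P_v)<-W$. Therefore $\omega(P)>\omega(P_v)+W$.

By~\eqref{eq:Zv}, the closed walk $Z=PQ_v$ has $\omega(Z)>2W/3$ and $\cost_{L'}(Z)<4D/3$. Thus
\[\cost_U(Z)=\cost_{L'}(Z)-\frac\Delta2\,\omega(Z)<\frac{4D}3-\frac{\Delta W}3=0.\]
The walk $Z$ has $\OO(W|Y|)$ arcs, so we can decompose it within the time bound.
\end{proof}

\begin{proposition}\label{prop:ratio}
Given a block representation of size $M$, in $\lO(M)$ time we can find a cycle of ratio at most $\OPT$, or report that $\cC$ does not separate $s$ and $t$.
\end{proposition}

\begin{proof}
We maintain numbers $L,\Delta$ and a family $\cY$ of vertex sets, each with its own $L$-potential. Initially $L=0$, $\Delta=n+1$ and $\cY=\{\cC\}$, with the zero potential. While $\Delta\ge1/(Jn)$, we perform the following round.
\begin{itemize}
\item Apply Proposition~\ref{prop:cover} to every set of $\cY$, and then apply Lemma~\ref{lem:raise} to every cluster.
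\item If all clusters return potentials, replace $\cY$ by the clusters, and replace $L$ by $L+\Delta/4$. Otherwise, record one of the returned cycles, and leave $\cY$ and $L$ unchanged.
\item In either case, replace $\Delta$ by $3\Delta/4$.
\end{itemize}
At the end we return the recorded cycle of least ratio. If none was recorded, we report that there is no solution.

There are $\OO(\log M)$ rounds, so the total volume of $\cY$ never exceeds $(1+\eta)^{\OO(\log^2M)}M=\OO(M)$. The running time is therefore $\lO(M)$. All values of $L$, $\Delta$ and the potentials have $\OO(\log M)$ bits.

If $\cC$ does not separate $s$ and $t$, then no cycle is recorded, by Lemma~\ref{lem:char}. Otherwise, fix a cycle $C$ with $|C|=\OPT$ and $\omega(C)\ge1$. Suppose for contradiction that no cycle of ratio at most $\OPT$ is ever recorded.

The sum $L+\Delta$ starts at $n+1$. It changes only in rounds that record a cycle, and its new value is at least the ratio of that cycle. Hence $L+\Delta>\OPT$ at all times.

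We claim that $C$ always lies within a set of $\cY$. If this holds at the start of a round, then
\[r(C)=\OPT-L\,\omega(C)\le\OPT-L<\Delta.\]
So $C$ lies within a cluster, and the claim holds after the round.

At the end, $r(C)\ge0$ gives $L\le\OPT$. Hence $L+\Delta<\OPT+1/(Jn)\le n+1$. So some cycle was recorded, and the last one has a ratio strictly between $\OPT$ and $\OPT+1/(Jn)$. This is impossible, because the ratio is a fraction with denominator at most $Jn$.
\end{proof}

\subsection{Main Theorems}\label{sec:main}

In each theorem, the algorithm also detects when no solution exists.

\begin{theorem}\label{thm:general}
Given a block representation of size $M$ for any compact path-connected objects, we can find a separating set of size at most $\OPT+1$ in $\lO(M)$ time. If the intersection graph of the objects is bipartite, the set is optimal.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:ratio} gives a cycle $Z$ of winding $w\ge1$ with $|Z|/w\le\OPT$. Proposition~\ref{prop:round} turns it into a cycle of non-zero winding and length
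\[\ell\le2+\frac{|Z|-2}{w}<\OPT+2.\]
Its objects separate $s$ and $t$ by Lemma~\ref{lem:char}. In the bipartite case, $\ell$ and $\OPT$ are both lengths of cycles and so are even. Hence $\ell=\OPT$.
\end{proof}

\begin{theorem}
For $n$ line segments or constant-complexity polylines, a separating set of size at most $\OPT+1$ can be found deterministically in $\OO(n^{4/3+\varepsilon})$ time. If the objects are rectilinear, the time is $\lO(n)$. For axis-aligned segments in general position, the set is optimal.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:general} with Proposition~\ref{prop:blocks}. In the last case, every intersection involves one horizontal and one vertical segment, so the intersection graph is bipartite.
\end{proof}

\begin{theorem}
For $n$ disks, an optimal separating set can be found in $\lO(n)$ expected time. For unit disks, and for axis-aligned squares of arbitrary sizes, it can be found in $\lO(n)$ deterministic time.
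\end{theorem}

\begin{proof}
We start with disks. Propositions~\ref{prop:blocks} and~\ref{prop:ratio} give a cycle of ratio $\rho\le\OPT$ in $\lO(n)$ time. Proposition~\ref{prop:disk} gives $\OPT<\rho+1$. Hence $\OPT=\lceil\rho\rceil$.

To find a solution, order the disks as $c_1,\dots,c_n$. By binary search, using $\OO(\log n)$ such computations, find the least $m$ for which $\{c_1,\dots,c_m\}$ has optimum $\OPT$. Then $c_m$ lies on a cycle $C$ of length $\OPT$ and non-zero winding. Since $\OPT\ge2$, Proposition~\ref{prop:disk} forces $|\omega(C)|=1$.

Run the breadth-first search from Lemma~\ref{lem:raise} on the states $\cC\times\mathbb Z_2$, from $(c_m,0)$ to $(c_m,1)$. It finds a closed walk of odd winding and length at most $\OPT$. This walk contains a cycle of non-zero winding, so its objects form an optimal solution.

For squares, run the same algorithm on their boundaries, which are rectilinear polylines with the same separating subsets. Use the restrictions of the lifts of the filled squares. Every cycle of boundaries is then a cycle of filled squares with the same winding. Filled squares are balls in the $L_\infty$ norm, so both uses of Proposition~\ref{prop:disk} remain valid.
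\end{proof}

\appendix

\section{Block Representations for Disks and Polylines}\label{app:blocks}

In this section we prove Proposition~\ref{prop:blocks}.

\paragraph*{Disks}
A disk $c$ contains neither $s$ nor $t$, so its image under the M\"obius map $f$ is a disk that avoids $0$. Let $2\pi\alpha_c$ be the argument of the centre of $f(c)$, with $\alpha_c\in[0,1)$. The disk $f(c)$ subtends an angle of less than $\pi$ at $0$. So we can choose the lift with $|\operatorname{Re}\theta_c-\alpha_c|<1/4$ on $c$.

If $u$ and $v$ intersect, the winding of $u\to v$ is then the unique integer $j\in\{-1,0,1\}$ with $|\alpha_u-\alpha_v-j|<1/2$. For fixed $u$ and $j$, this condition confines $\alpha_v$ to an interval. The comparisons involved are orientation tests.

Build a balanced tree on the disks, sorted by $\alpha$. Each of these intervals splits into $\OO(\log n)$ nodes. For each node $\nu$ and each $j$, form a block $(A,B,j)$. Here $B$ is the set of leaves of $\nu$, and $A$ is the set of disks $u$ whose interval for $j$ uses $\nu$. A pair is linked if the two original disks intersect. The total size is $\OO(n\log n)$.

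A query disk with centre $p$ meets a stored disk if and only if it meets one that minimizes $|p-p_v|-R_v$, where $p_v$ and $R_v$ are the centre and radius of $v$. So a finder is a dynamic additively weighted nearest-neighbour structure. Kaplan et al.~\cite{KMRSS} give one with $\OO(\log^2n)$ query time and polylogarithmic amortized expected update time. For unit disks we need only Euclidean nearest neighbours. Chan~\cite[Corollary 4.3]{ChanNN} supports these deterministically, with $\OO(\log^2n)$ query time and $\OO(\log^4n)$ amortized update time. Ties may be broken arbitrarily.

\paragraph*{Line segments and constant-complexity polylines}
Let $H^+$ and $H^-$ be the closed half-planes bounded by the line through $s$ and $t$. Each set $H^\pm\setminus\{s,t\}$ is simply connected, so it has a lift $\theta^\pm$. We may choose these lifts to agree on the line outside the segment $st$. They then differ by $\pm1$ inside that segment.

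A \defn{piece} is a non-empty intersection of a segment of a polyline with $H^+$ or $H^-$. It may be a single point. On a piece of $c$ in $H^\pm$, the lift $\theta_c$ equals $\theta^\pm$ plus an integer \defn{offset}. Give one piece of $c$ offset $0$, and compute the other offsets by walking along $c$. There are $\OO(n)$ pieces, and all offsets are $\OO(1)$.

Every witness lies in one of the two half-planes. So there is an arc $u\to v$ of winding $j$ exactly when a piece of $u$ meets a piece of $v$ in the same half-plane, and their offsets $a,b$ satisfy $a-b=j$.

For each half-plane and each pair $(a,b)$, consider the bipartite intersection graph between the pieces of offset $a$ and those of offset $b$. A \defn{biclique cover} expresses its edge set as a union of products $A\times B$, and has size $\sum(|A|+|B|)$. For $\OO(n)$ segments, a cover of size $\OO(n^{4/3+\varepsilon})$ can be computed within that time. For axis-aligned segments the bound is $\lO(n)$~\cite[Section 4]{ChanBC}.

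Replace each piece by its object. Each biclique becomes a block of winding $a-b$ in which all pairs are linked, and a finder is just a dictionary. This completes the proof.

Any smaller biclique cover can be substituted here. In particular, the $\lO(n^{4/3})$ bound used in~\cite{SN,LS} gives a running time of $\lO(n^{4/3})$.

\section{Axis-Aligned Segments and $k$-Cycle Detection}\label{app:lb}

In this section we show that the general position assumption in our exact algorithm for axis-aligned segments is needed, under the $k$-cycle hypothesis. As in~\cite{LS}, we use the version of $k$-cycle detection that asks for a closed directed walk with exactly $k$ edges. The usual version reduces to it by colour-coding. The layered layout follows~\cite{SN,LS}. The new part is the routing of edges by single axis-aligned segments.

\begin{theorem}
Fix $k$. From a directed graph with $m$ edges we can construct, in $\lO(m)$ time, an instance with $\OO(m\log m)$ axis-aligned segments and an integer $\ell$, such that $\OPT\le\ell$ if and only if the graph has a closed walk with $k$ edges. Hence an exact $\OO(n^{2-\varepsilon})$-time algorithm for axis-aligned segments, for any $\varepsilon>0$, would refute the $k$-cycle hypothesis.
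\end{theorem}

\begin{proof}
We may assume that the vertices are $0,\dots,N-1$, where $N=2^\beta=\OO(m)$ and $\beta\ge1$.

\emph{Slabs.} Starting at the line $x+y=0$, place $h=2k\beta$ consecutive slabs, bounded by lines on which $x+y$ is constant. The \emph{width} of a slab is the increase in $x+y$ across it. The slabs form rounds $i=0,\dots,k-1$. The first half of round $i$ has widths $N^{i+1}2^b$ for $b=0,\dots,\beta-1$, and the second half has widths $N^i2^b$. The last line is $x+y=S$, where $S=(N+1)(N^k-1)$.

A point on a boundary line is determined by its height $y$. We can cross a slab by a horizontal segment, which keeps the height, or by a vertical segment, which adds the width to the height. At the start of round $i$, vertex $u$ is represented by the point of height $N^i-1+N^iu$. The last line is treated as the start of round $k$.

\emph{Staircases.} For each edge $uv$ and each round $i$, add a staircase that starts at the point of $u$ and has one segment in each slab of the round. In slab $b$ of the first half, it is vertical exactly when bit $b$ of $v$ is $1$. In slab $b$ of the second half, it is vertical exactly when bit $b$ of $N-1-u$ is $1$. It ends at height $N^{i+1}-1+N^{i+1}v$, which is the point of $v$ for the next round.

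Write the heights of the endpoints in round $i$ as $N^i-1+N^i(p+Nq)$, with $0\le p,q<N$. All segments in the first half preserve $p$, and all segments in the second half preserve $q$. The endpoints on the middle line are exactly the pairs $(p,q)$ that are edges of the graph.

Consider a chain of segments, one per slab of the round, in which consecutive segments share an endpoint. If it starts at the point of $u$, it must reach the middle line at $(u,v)$ for some edge $uv$. It must then end at the point of $v$. Therefore a chain through all $h$ slabs from $u$ to $v$ exists if and only if the graph has a $k$-edge walk from $u$ to $v$.

\emph{Return paths.} All staircases lie in the region where $0\le x+y\le S$, $x>-N$ and $0\le y<S+N$. For each $v$, add four segments. Starting from the point of $v$ on the last line, they go up to height $S+2N-v$, left to $x=v-2N-1$, down to height $v$, and right to $(-v,v)$. This last point is the point of $v$ on the first line.

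These return paths are nested and pairwise disjoint, with smaller $v$ on the outside. They meet the staircase region only at their ends. Put $s=(-N,N)$ and $t=(-2N-2,N)$. The segment $st$ crosses each downward return segment once, and meets no other object. Put $\ell=h+4$. There are at most $hm+4N=\OO(m\log m)$ objects.

\emph{Correctness.} Give the segments in the slabs the levels $1,\dots,h$, in order. Give the four segments of each return path the levels $h+1,\dots,h+4$. Objects that meet have levels differing by $0$ or $\pm1$ modulo $\ell$. If their levels differ, they meet only in a common endpoint. Thus each arc of $G$ \emph{advances} the level by $-1$, $0$ or $1$.

The function $f$ is a negative real number exactly on the open segment $st$. So, up to a global sign, the winding of a cycle is the signed number of times it crosses $st$. A downward return segment meets only its two neighbours on its return path. Hence this number is also the signed number of passages through level $h+3$, and the total advance of a cycle $Z$ is $\pm\ell\,\omega(Z)$.

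It follows that a cycle of non-zero winding has length at least $\ell$. Equality holds exactly when, in one of its two orientations, it visits the levels $1,\dots,\ell$ in order. Such a cycle consists of a chain from some $v$ to the same $v$, followed by the return path of $v$. It exists if and only if the graph has a closed walk with $k$ edges. Lemma~\ref{lem:char} completes the proof.
\end{proof}

\end{document}
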